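\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\ga{\mathfrak a}
\def\lieg{\mathfrak g}
\def\gm{\mathfrak m}
\def\gp{\mathfrak p}
\def\gq{\mathfrak q}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\pagestyle{plain}

\title{Arc spaces and reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary module $V$ of a complex reductive group $G$, we show that the points of $\Spec\cO(V_\infty)^{G_\infty}$ are exactly the arcs in $\quot VG$ that lift to $V$. This solves, up to seminormalization, the generation and finiteness problems of Linshaw, Schwarz and Song. The ring $\cO(V_\infty)^{G_\infty}$ is the seminormalization of the algebra generated by the classical invariants and their derivatives if and only if every arc lifts. It is the seminormalization of a finitely generated differential algebra if and only if $\cO(W)^H=\cO(W)^{H^0}$ for every slice representation $(W,H)$. When either condition fails, the ring is not even integral over a subalgebra of the corresponding kind. As applications, we describe the arc space invariants of all quivers, and we classify the irreducible orthogonal representations of simple groups whose arc space invariants are differentially finitely generated.
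\end{abstract}

\maketitle

\section{Introduction}

The \emph{arc space} $X_\infty$ of a complex affine variety $X$ is the scheme with $X_\infty(S)=X(S[[t]])$ for every $\C$-algebra $S$. Its coordinate ring carries a derivation $D$ and is generated by $\cO(X)$ as a differential algebra. If a reductive group $G$ acts linearly on $V$, then $G_\infty$ acts on $V_\infty$. The invariants are the differential polynomials in a $V$-valued function of one variable that are unchanged by gauge transformations. They govern commutants in free field vertex algebras \cite{LS4} and global sections of the chiral de Rham complex \cite{So}. Since $G_\infty$ is not reductive and $\cO(V_\infty)$ is not Noetherian, the general theorems of invariant theory do not apply to them.

Let $p\colon V\to Z=\quot VG$ be the categorical quotient, and set
$$A=p_\infty^*\cO(Z_\infty)\ \subset\ R=\cO(V_\infty)^{G_\infty}.$$
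Thus $A$ is generated by the classical invariants and their derivatives. Linshaw, Schwarz and Song \cite{LSS} call $V$ \emph{good} if $R=A$, and \emph{$D$-finite} if $R$ is finitely generated as a differential algebra. They ask which modules have these properties. Extending work of Eck \cite{E} and of Eisenbud and Frenkel \cite[Appendix]{Mu}, they treat smooth quotients and certain complete intersections, classify the good modules of $\C^*$, and show that a finite isotropy group acting nontrivially on a slice rules out $D$-finiteness. Sums of standard modules and their duals were later shown to be good by Linshaw and Song for the general linear, symplectic and special linear groups \cite{LS1,LS2,LS3}, and by Nichols for $\SO_n$ \cite{Ni}. These later proofs rest on standard monomials or on character computations that are specific to each family.

In this paper we answer both questions for all $G$ and $V$, up to seminormalization. Recall that the seminormalization of a domain is obtained by repeatedly adjoining fractions $b$ such that $b^2$ and $b^3$ are already present. It changes neither the spectrum nor the residue fields. Our main result, proved in Section 5, is that \emph{$V_\infty\to\Spec R$ is surjective and $\Spec R\to Z_\infty$ is injective} (Theorem \ref{thm:main}). In particular, an arc in $Z$ fails to lift to $V$ only if some element of $R$ has a pole along it. It follows that \emph{$R$ is the seminormalization of $A$ if and only if every arc in $Z$ lifts} (Corollary \ref{cor:fft}). In Section 6, we show that \emph{$R$ is the seminormalization of a finitely generated differential algebra if and only if $\cO(W)^H=\cO(W)^{H^0}$ for every slice representation $(W,H)$} (Theorem \ref{thm:finite}). If the principal isotropy group is trivial, this says that all closed orbits have connected isotropy groups. In both theorems the condition is necessary even for integrality, and seminormalization cannot be omitted from the first (Example \ref{ex:torus}).

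In Section 7, we reduce the lifting condition for sums of many copies of $V$ and $V^*$ to a covering property of a polytope. This yields an arc space form of the theorems of Procesi \cite{Pr} and Le Bruyn--Procesi \cite{LP} for every quiver and dimension vector. We also prove that an irreducible orthogonal module of a simple group is $D$-finite if and only if it is coregular. We do not prove in general that the condition on slices implies $D$-finiteness of $R$ itself, and we leave that question open.

When $G$ is finite, the surjectivity of $V_\infty\to\Spec R$ follows from integrality, and lifting criteria in terms of invariants of jets were given by Kriegl, Losik, Michor and Rainer \cite{KLMR}. For general $G$ we replace integrality by a theorem of Hartogs type, proved in Section 4: a bounded nonarchimedean disc in $Z$ that lifts formally at each point has a lift with bounded coefficients. Its proof combines Colliot-Th\'el\`ene's strong approximation theorem \cite{CT} with the ideas of Kempf and Ness \cite{KN} and the factorization of loops. The induction over Luna slices is taken from \cite{LSS}. The twisted arcs of Sections 6 and 7 go back to Denef and Loeser \cite{DL}, and the last step in the proof of Theorem \ref{thm:finite} is modeled on Langton's argument \cite{La}.

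\section{Arc spaces}

All rings are $\C$-algebras. An \emph{arc in $X$ over $S$} is a point of $X(S[[t]])$. If no ring is specified, then $S=\C$. If $E$ is a ring with a derivation, each $v\in X(E)$ extends uniquely to a differential homomorphism $\cO(X_\infty)\to E$, which we write $f\mapsto f[v]$. For an arc $v$, the value $f(v)$ is the constant term of the series $f[v]$.

By an \emph{analytic field} we mean an algebraically closed field $F$, complete for a nontrivial nonarchimedean absolute value that is trivial on $\C$. We write $F^\circ$ for the valuation ring of a valued field $F$. If $F$ is analytic, $\gamma$ is an arc over $F^\circ$ and $|a|<1$, then $\gamma(a+t)$ is again an arc over $F^\circ$.

\begin{lemma}\label{lem:translate}
Let $\cO(X_\infty)\to B$ be a homomorphism of differential rings, and let $F$ be analytic. If an arc $\gamma$ is induced by a homomorphism $\varphi\colon B\to F^\circ$, then $\gamma(a+t)$ is induced by a homomorphism $B\to F^\circ$ for every $|a|<1$.
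\end{lemma}

\begin{proof}
Use $b\mapsto\sum_i\varphi(D^ib)a^i/i!$.
\end{proof}

Let $p\colon X\to Y$ be a morphism of affine varieties. An arc in $Y$ over a domain $\Lambda$ is \emph{liftable} if it lifts to $X$ over some field containing $\Lambda$. Equivalently, the point of $Y_\infty$ that it defines over the fraction field lies in the image of $p_\infty$. We use Greenberg's theorem \cite{Gr}: a finite system of polynomial equations over a henselian discrete valuation ring of characteristic zero is solvable if it is solvable modulo each power of the maximal ideal.

\begin{lemma}\label{lem:greenberg}
Let $\gamma$ be an arc in $Y$ over a domain $\Lambda$ with algebraically closed fraction field $F$. Then $\gamma$ is liftable if and only if all its finite jets lift over $F$. In that case $\gamma$ lifts over $\Lambda[1/\epsilon]$ for some nonzero $\epsilon\in\Lambda$.
\end{lemma}

\begin{proof}
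If $\gamma$ is liftable, its jets lift over $F$ by the Nullstellensatz. For the rest, apply Greenberg's theorem to $\bigcup_{\epsilon\neq0}\Lambda[1/\epsilon][[t]]$. This is a discrete valuation ring with completion $F[[t]]$, and it is henselian because each ring in the union is $t$-adically complete.
\end{proof}

A \emph{cylinder} in $Y_\infty$ is the inverse image of a constructible subset of a jet scheme $Y_m$. By the lemma, the image of $p_\infty$ is the intersection of the cylinders over the sets $p_m(X_m)$. Every nonempty cylinder has a $\C$-point, since every nonzero countably generated $\C$-algebra has one. Hence $p_\infty$ is surjective as soon as all arcs over $\C$ lift.

We need two standard consequences of the compactness of the constructible topology.
\begin{enumerate}
\item[(C1)] If a chain of prime ideals lies in the image of a morphism of affine schemes, then so does its union.
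\item[(C2)] Let an $\cO(Y_\infty)$-algebra $B$ be a directed union of subalgebras $B_i$. If $\Spec B$ maps into a cylinder, then some $\Spec B_i$ maps into that cylinder.
\end{enumerate}

An integral extension of domains is \emph{subintegral} if it is bijective on spectra and on residue fields. The \emph{seminormalization} of a domain is its largest subintegral extension inside its normalization. Swan \cite{Sw} shows that this agrees with the description in the introduction.

\section{Group actions on arc spaces}

Let $G$ be reductive, possibly disconnected, and let $V$, $Z$, $p$, $A$ and $R$ be as in the introduction. We write $\pi\colon V_\infty\to\Spec R$ for the canonical map and $L\subset Z_\infty$ for the image of $p_\infty$. Since $Z_\infty$ is irreducible by Kolchin's theorem and $p$ is generically smooth, $p_\infty$ is dominant. Thus $\Spec A=(Z_\infty)_{\mathrm{red}}$.

A polynomial that is a quotient of two invariants is invariant, so $R$ is integrally closed. Taylor expansion shows that $R$ is stable under $D$, and that $f[gv]=f[v]$ whenever $f\in R$, $E$ is a differential ring, $g\in G(E)$ and $v\in V(E)$.

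A point over a field is said to have \emph{closed orbit} if its orbit over the algebraic closure is closed. We use the following theorems, for a reductive group and a module defined over a field $K$ of characteristic zero.
\begin{itemize}
\item (Kempf \cite[\S4]{Ke}) For $v\in V(K)$ there is a one-parameter subgroup $\mu$, defined over $K$, such that $\lim_{s\to0}\mu(s)v$ exists and has closed orbit.
\item (Steinberg, Springer \cite[III.2.3--2.4]{Se}) If $K$ is a $C_1$ field, every homogeneous space of a connected linear algebraic $K$-group has a $K$-point.
\item (Luna \cite{Lu}) Let $x\in V(K)$ have closed orbit and isotropy group $H$, and let $W$ be an $H$-stable complement to $\lieg x$. The pair $(W,H)$ is the \emph{slice representation}. There is $q\in\cO(W)^H$ with $q(0)\neq0$ such that $w\mapsto x+w$ induces an \'etale map $\quot{W_q}H\to Z$ and an isomorphism $G\times^HW_q\simeq V\times_Z(\quot{W_q}H)$.
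\end{itemize}
The slice type is constant on each of the finitely many Luna strata. Extending $\C$ to a larger algebraically closed field therefore creates no new slice representations.

\begin{lemma}\label{lem:constant}
Let $E$ be a differential field, and let $v,v'\in V(E)$ satisfy $p(v)=p(v')$. Then $f[v]=f[v']$ for all $f\in R$. In particular, $f$ takes the same value on any two arcs over a field that have the same image in $Z_\infty$.
\end{lemma}

\begin{proof}
The derivation extends to the algebraic closure, so we may assume that $E$ is algebraically closed. There are $g\in G(E)$ and a one-parameter subgroup $\lambda$ defined over $\C$ such that $v_0=\lim_{s\to0}\lambda(s)gv$ has closed orbit. The polynomial $s\mapsto f[\lambda(s)gv]$ equals $f[v]$ on $\C^*$, so $f[v_0]=f[v]$. Construct $v_0'$ from $v'$ in the same way. Then $v_0$ and $v_0'$ are conjugate under $G(E)$, so $f[v_0]=f[v_0']$.
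\end{proof}

\begin{lemma}\label{lem:closed}
If an arc in $Z$ lifts over a field $k$, then it has a lift in $V(k[[t]])$ with closed orbit as a point over $k((t))$.
\end{lemma}

\begin{proof}
Let $v$ be a lift, and let $\mu$ be given by Kempf's theorem over $K=k((t))$. Write $\mu=h^{-1}\lambda h$ with $\lambda$ defined over $\C$ and $h\in G^0(K)$. By the Iwasawa decomposition $h=bg$, where $g\in G^0(k[[t]])$ and $b_0=\lim_{s\to0}\lambda(s)b\lambda(s)^{-1}$ exists. Then
$$\lim_{s\to0}\lambda(s)gv=b_0^{-1}h\lim_{s\to0}\mu(s)v$$
has closed orbit. It is the component of $gv$ of $\lambda$-weight zero, so it lies in $V(k[[t]])$.
\end{proof}

\section{Lifting families of arcs}

This section is devoted to the following theorem.

\begin{thm}\label{thm:hartogs}
Let $F$ be an analytic field and $\gamma$ an arc in $Z$ over $F^\circ$. Suppose that $\gamma(a+t)$ is liftable for every $a\in F$ with $|a|<1$. Then $\gamma$ lifts over $(F')^\circ$ for some valued field extension $F'$ of $F$.
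\end{thm}

We first glue the formal lifts, and then bound the result.

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth connected affine curve over an algebraically closed field. If $\gamma\colon C\to Z$ lifts to $V$ on an \'etale cover of $C$, then there are a principal $G$-bundle $P\to C$ and an equivariant map $P\to V$ inducing $\gamma$.
\end{lemma}

\begin{proof}
By the Lefschetz principle we may work over $\C$. Embed $G$ in $\SL_n$ and let $X=\SL_n\times^GV$, an affine $\SL_n$-variety with quotient $Z$. It suffices to lift $\gamma$ to $X$, since we can then pull back the $G$-bundle $\SL_n\times V\to X$.

Let $K=\C(C)$. The fiber of $X\to Z$ over the geometric generic point of $C$ contains a unique closed orbit, which descends to a homogeneous space $Y$ of $\SL_n$ over $K$. For $c\in C$, let $\widehat\cO_c\subset K_c$ be the completions at $c$. Lemma \ref{lem:closed} shows that $Y(K_c)\cap X(\widehat\cO_c)$ is nonempty. The product of these sets is therefore a nonempty open set of adelic points of $Y$, away from the places at infinity. By \cite[Th\'eor\`eme 3.6]{CT}, any homogeneous space of a semisimple group over $K$ satisfies strong approximation away from any nonempty finite set of places. So this open set contains a point of $Y(K)$, which is the required lift.
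\end{proof}

For $F$ analytic, let $\cT=F\langle t\rangle$ be the Tate algebra of series whose coefficients tend to zero. It is a Banach algebra in which $F[t]$ is dense, and a principal ideal domain with maximal ideals $(t-a)$, $|a|\le1$.

\begin{lemma}\label{lem:runge}
Let $\gamma\in Z(\cT)$, and suppose that $\gamma(a+t)$ is liftable whenever $|a|\leq1$. Then $\gamma$ is a limit of points $p(v)$ with $v\in V(F[t])$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:greenberg} and Greenberg's theorem, $\gamma$ lifts over the henselization of $\cT$ at every maximal ideal. Hence it lifts on an \'etale cover of $\Spec\cT$. The homomorphism $F[t]\to\cT$ is regular, so $\cT$ is a filtered colimit of smooth $F[t]$-algebras by Popescu's theorem \cite{Po}. The cover and the lift are finitely presented. Thus there are a smooth $F[t]$-algebra $E$, a homomorphism $\varphi\colon E\to\cT$, and a point $\gamma_E\in Z(E)$ that maps to $\gamma$ and lifts on an \'etale cover of $\Spec E$.

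We next move $\varphi$ onto an algebraic curve. The module $\Omega_{E/F[t]}\otimes_E\cT$ is free, say of rank $r$, and the elements $du$ with $u\in E$ are dense in it. Choose $u=(u_1,\dots,u_r)$ such that the $du_i$ form a basis. The ideal of the locus where $E$ is not \'etale over $F[t,u]$ generates the unit ideal of $\cT$. By density, it contains an element whose image in $\cT$ is a unit. After inverting that element, $E$ is \'etale over $F[t,u]$, and so has a presentation
$$E=F[t,u][z_1,\dots,z_l]/(h_1,\dots,h_l)$$
with $\det(\partial h_i/\partial z_j)$ invertible. Take $u'\in F[t]^r$ close to $\varphi(u)$. Newton's method in $\cT$ gives $\varphi'\colon E\to\cT$ close to $\varphi$ with $\varphi'(u)=u'$. Since $E/(u-u')$ is \'etale over $F[t]$, the map $\Spec\cT\to\Spec E$ defined by $\varphi'$ factors through a smooth connected affine curve $C$.

Apply Lemma \ref{lem:curve} to $\gamma_E|_C$ to obtain $P\to V$. We claim that $P$ has a section over $\Spec\cT$. Finite \'etale covers of the closed disc split in residue characteristic zero \cite[\S6.3]{Be}. So we may replace $C$ by a component of $P/G^0$ and assume that $P$ reduces to $G^0$. It is then generically trivial by Steinberg's theorem. Since the flag variety is complete, $P$ reduces to a Borel subgroup. Such a bundle is trivial over a principal ideal domain, which proves the claim.

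Hence $\varphi'(\gamma_E)$, which is as close to $\gamma$ as we wish, lifts to $V(\cT)$. Approximate this lift by a polynomial.
\end{proof}

Fix homogeneous generators $\sigma_1,\dots,\sigma_r$ of $\cO(V)^G$. Fix also a maximal compact subgroup $U$ of $G^0$ and a $U$-invariant Hermitian norm on $V$.

\begin{lemma}\label{lem:loop}
For every $M$ there is a constant $c$ with the following property. If $v\in V(\C[t])$ and $|\sigma_i(v(z))|\le M$ for all $i$ and all $z\in S^1$, then there is a holomorphic map $w$ from the open unit disc to $V$ with $p(w)=p(v)$ and $\|w\|\le c$.
\end{lemma}

\begin{proof}
The vectors of minimal length in their $G^0$-orbits form a closed cone, which meets every orbit closure and meets the null cone only in $0$. By homogeneity there is $c$ such that its points with all $|\sigma_i|\le M$ have length less than $c$. Thus
$$\Omega_z=\{g\in G^0:\|gv(z)\|<c\}$$
is nonempty for each $z\in S^1$. It is path connected, because $G^0=U\exp(i\operatorname{Lie}U)$, the group $U$ is connected, and $s\mapsto\|\exp(is\xi)y\|^2$ is convex for $\xi\in\operatorname{Lie}U$ and $y\in V$.

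The $\Omega_z$ are the fibers of an open subset of $S^1\times G^0$. Choosing constant sections over short intervals and joining them near the endpoints, we obtain a smooth loop $g$ with $g(z)\in\Omega_z$. Every smooth loop in $G^0$ factors as $ug_+$, where $u$ is a loop in $U$ and $g_+$ is the boundary value of a holomorphic map from the disc to $G^0$ \cite[Chapter 8]{PS}. Put $w=g_+v$. Then $\|w\|=\|gv\|<c$ on $S^1$, and the maximum principle applies.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $F$ be analytic, and let $v\in V(F[t])$ satisfy $p(v)\in Z(F^\circ[t])$. For every $m$ there is $w\in V(F^\circ[t])$ with $p(w)\equiv p(v)\bmod t^{m+1}$.
\end{lemma}

\begin{proof}
We may require $\deg w\le m$. For fixed $m$ and $\deg v$, the assertion is then a first order sentence about valued fields with constants from $\C$. By Robinson's theorem \cite{Ro}, the same such sentences hold in all algebraically closed, nontrivially valued extensions of the trivially valued field $\C$. It therefore suffices to treat one such field. We take a nonprincipal ultrapower of $\C$, with the valuation ring consisting of the classes of bounded sequences.

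Now $v$ is represented by complex polynomials $v_j$ of bounded degree such that the $\sigma_i(v_j)$ have uniformly bounded coefficients. Lemma \ref{lem:loop} gives uniformly bounded $w_j$ with $p(w_j)=p(v_j)$. By Cauchy's estimates their Taylor polynomials of degree $m$ define the required $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hartogs}]
Choose $c_j\in F$ with $0<|c_j|<1$ and $|c_j|\to1$. Lemma \ref{lem:runge} applies to $\gamma(c_jt)\in Z(\cT)$, and sufficiently close approximations $p(v)$ have coefficients in $F^\circ$. By Lemma \ref{lem:integral} there is $w_j\in V(F^\circ[t])$ such that the first $j$ coefficients of each $\sigma_i(w_j(t))-\sigma_i(\gamma(c_jt))$ have absolute value at most $1/j$. Put $v_j(t)=w_j(t/c_j)$. The coefficient of $t^n$ in $v_j$ has norm at most $|c_j|^{-n}$, and $p(v_j)\to\gamma$ coefficientwise.

Let $F'$ be the ring of bounded sequences in $F$, modulo those tending to zero along a fixed nonprincipal ultrafilter. It is a valued field extension of $F$, and $(v_j)$ defines a lift of $\gamma$ over $(F')^\circ$.
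\end{proof}

\section{The spectrum of the invariant ring}

Since $R$ is not Noetherian, we must allow valuations of arbitrary rank.

\begin{prop}\label{prop:specialize}
Let $\Lambda$ be a valuation ring with maximal ideal $\gm$ and algebraically closed fraction field $F$. Let $v$ be an arc in $V$ over $F$ such that $\gamma=p(v)$ is defined over $\Lambda$. Assume the following.
\begin{enumerate}
\item[$(*)$] For every analytic field $F_1$, every homomorphism $\Lambda\to F_1^\circ$ and every $a\in F_1$ with $0<|a|<1$, the resulting arc $\gamma(a+t)$ over $F_1^\circ$ is liftable.
\end{enumerate}
Then $f(v)\in\Lambda$ for all $f\in R$, and the prime $\{f\in R: f(v)\in\gm\}$ lies in the image of $\pi$.
\end{prop}

\begin{proof}
Let $\varphi\colon R\to F$ be evaluation at $v$. Let $\Sigma$ be the set of primes $\gp$ of $\Lambda$ such that $\varphi(R)\subset\Lambda_\gp$ and $\varphi^{-1}(\gp\Lambda_\gp)$ lies in the image of $\pi$. Then $0\in\Sigma$. The union $\gp$ of all members of $\Sigma$ belongs to $\Sigma$, by (C1) and because $\Lambda_\gp$ is the intersection of the corresponding localizations. We must show that $\gp=\gm$.

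Replace $\Lambda$ by $\Lambda/\gp$, replace $F$ by its fraction field, which is again algebraically closed, and reduce $\varphi$ and $\gamma$. Then $\Sigma=\{0\}$ and $(*)$ still holds. Over some extension of $F$, the map $\varphi$ is evaluation at a lift of $\gamma$. By Lemma \ref{lem:constant}, it is evaluation at \emph{any} lift of $\gamma$.

Suppose that $\Lambda$ is not a field. By Lemma \ref{lem:greenberg}, $\gamma$ lifts over some $\Lambda[1/\epsilon]$, so every prime not containing $\epsilon$ lies in $\Sigma$. Thus all nonzero primes contain $\epsilon$, and their intersection $\gq$ is a prime of height one. The completion $F_1$ of $F$ with respect to the rank one valuation ring $\Lambda_\gq$ is analytic. By $(*)$ and the liftability of $\gamma$ itself, Theorem \ref{thm:hartogs} gives a lift $v'$ over $(F')^\circ$ for some valued extension $F'$ of $F_1$. Then
$$\varphi(f)=f(v')\in F\cap(F')^\circ=\Lambda_\gq\qquad(f\in R),$$
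and the reduction of $\varphi$ at $\gq$ is evaluation at the reduction of $v'$. Hence $\gq\in\Sigma$, a contradiction.
\end{proof}

\begin{cor}\label{cor:integral}
Let $B$ be a differential algebra with $A\subset B\subset R$. If $\Spec B$ maps into $L$, then $R$ is integral over $B$ and $V_\infty\to\Spec B$ is surjective.
\end{cor}

\begin{proof}
Let $F$ be an algebraic closure of the fraction field of $\cO(V_\infty)$, and let $v$ be the generic arc. By Lemma \ref{lem:translate}, $(*)$ holds for every valuation ring $\Lambda$ of $F$ containing $B$. Thus $R$ lies in all these rings, and so is integral over $B$. Every prime of $B$ is the center of such a ring, so it comes from $V_\infty$.
\end{proof}

\begin{thm}\label{thm:main}
For every reductive group $G$ and every $G$-module $V$, the map $\pi\colon V_\infty\to\Spec R$ is surjective. The map $\Spec R\to Z_\infty$ is injective on points with values in any field, and its image is the set $L$ of liftable arcs.
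\end{thm}

\begin{proof}
The second assertion follows from the first and Lemma \ref{lem:constant}. By Corollary \ref{cor:integral}, it suffices to show that the arc $\gamma_\gq$ in $Z$ defined by any prime $\gq$ of $R$ is liftable.

By induction, we may assume the theorem for proper reductive subgroups of $G$. Trivial summands only adjoin polynomial variables to $R$, so we may assume that $V^G=0$. The slice representations $(W,H)$ at nonzero closed orbits then have $H\ne G$, and the images of Luna's \'etale maps $\quot{W_q}H\to Z$ cover $Z\setminus\{p(0)\}$. By \cite[Lemmas 3.2 and 3.4]{LSS}, the map $w\mapsto x+w$ induces
$$R\otimes_{\cO(Z)}\cO(W_q)^H\simeq\big(\cO(W_\infty)^{H_\infty}\big)_q.$$
Therefore $\gamma_\gq$ is liftable whenever $\gamma_\gq(0)\neq p(0)$.

The constant arc at $p(0)$ is liftable. Along any other arc, some homogeneous $h\in\cO(V)^G$ of positive degree has finite order in $t$. Fix $h$. We prove by induction on $e$ that $\gamma_\gq$ is liftable whenever $\ord_t h[\gamma_\gq]=e$. The case $e=0$ has just been treated.

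Let $e>0$, so that $h\in\gq$. Let $h_1,\dots,h_l$ be the prime factors of $h$ in $\cO(V)$. They remain prime in $\cO(V_\infty)$. Put $\gp_i=R\cap h_i\cO(V_\infty)$. If $f\in\bigcap\gp_i$, then $f^N/h$ is a polynomial for large $N$. It is invariant, so $f\in\gq$. Hence $\gq$ contains some $\gp_i$.

Let $F$ be an algebraic closure of the fraction field of $\cO(V_\infty)/(h_i)$, and let $v$ be the tautological arc over $F$. Choose a valuation ring $\Lambda$ of $F$ dominating $(R/\gp_i)_\gq$. Then $\gamma=p(v)$ is defined over $\Lambda$ and reduces to $\gamma_\gq$. The series $h[\gamma]\in\Lambda[[t]]$ has constant term zero, and its coefficient of $t^e$ is a unit.

We verify $(*)$. Both properties of $h[\gamma]$ persist under a homomorphism $\Lambda\to F_1^\circ$. By the theory of Newton polygons, the resulting series has at most $e$ zeros in the open unit disc, counted with multiplicity. One of them is $0$, so its order at any $a\neq0$ is less than $e$. By Lemma \ref{lem:translate}, $\gamma(a+t)$ comes from a point of $\Spec R$, so it is liftable by induction on $e$. Proposition \ref{prop:specialize} now shows that $\gq$ lies in the image of $\pi$.
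\end{proof}

\begin{cor}
Let $\gamma$ be an arc in $Z$, and let $v$ be any point of $V$ over the algebraic closure of $\C((t))$ with $p(v)=\gamma$. Then $\gamma$ lifts to $V(\C[[t]])$ if and only if $f[v]\in\C[[t]]$ for all $f\in R$.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{lem:constant}. Conversely, $f\mapsto f[v](0)$ is a point of $\Spec R$ over $\gamma$.
\end{proof}

\begin{thm}\label{thm:seminormal}
For a differential algebra $B$ with $A\subset B\subset R$, the following are equivalent.
\begin{enumerate}
\item $\Spec B$ maps into $L$.
\item $R$ is integral over $B$.
\item $R$ is both the normalization and the seminormalization of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cor:integral} shows that (1) implies (2), and clearly (3) implies (2). Assume (2). Then $\Spec R\to\Spec B$ is surjective, so Theorem \ref{thm:main} gives (1). The same theorem shows that this map is injective on points with values in any field. In characteristic zero its residue field extensions are therefore trivial, and $B\subset R$ is subintegral. In particular the fraction fields agree. Since $R$ is integrally closed, we obtain (3).
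\end{proof}

Taking $B=A$ gives the first fundamental theorem.

\begin{cor}\label{cor:fft}
If every arc in $Z$ lifts to $V$, then $R$ is the seminormalization of $A$. Otherwise $R$ is not integral over $A$. In particular, $V$ is good if and only if every arc lifts and $(Z_\infty)_{\mathrm{red}}$ is seminormal.
\end{cor}

\section{Finite generation}

\begin{thm}\label{thm:finite}
For a reductive group $G$ and a $G$-module $V$, the following are equivalent.
\begin{enumerate}
\item $R$ is the seminormalization of a finitely generated differential subalgebra.
\item $R$ is integral over a finitely generated differential subalgebra.
\item $\cO(W)^H=\cO(W)^{H^0}$ for every slice representation $(W,H)$ of $V$.
\item There is an $m$ such that an arc in $Z$ lifts to $V$ whenever its $m$-jet does.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (4). Then $L$ is a cylinder. The ring $R$ is the directed union of its finitely generated differential subalgebras $B\supset A$. By Theorem \ref{thm:main} and (C2), some $\Spec B$ maps into $L$. Theorem \ref{thm:seminormal} gives (1), and (1) implies (2).

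Assume (2). We may suppose that the subalgebra $B$ contains $A$. Let its differential generators involve derivatives of order at most $m$. Suppose that (3) fails for the slice $(W,H)$ at $x$. Every component of $H$ contains an element of finite order. So there are $u\in\cO(W)^{H^0}$, an element $h\in H$ of finite order $n$, and $y\in W$ with $u(hy)\ne u(y)$. Put $\zeta=e^{2\pi i/n}$ and write $y=\sum_{j=0}^{n-1}y_j$ with $hy_j=\zeta^jy_j$. With $t=s^n$, set
$$w(s)=\sum_j s^{nm+j}y_j,\qquad v(s)=x+w(s).$$
Then $v(\zeta s)=hv(s)$. Hence $f[v]$, computed with $d/dt$, lies in $\C((t))$ for all $f\in R$. The first $m$ derivatives of $v$ have no pole, so $f[v]\in\C[[t]]$ for all $f\in B$. The arc $p(v)$ thus comes from a point of $\Spec B$, and by Theorem \ref{thm:seminormal} it lifts to $V(\C[[t]])$.

This lift and the image of $w$ in $\quot{W_q}H$ define an arc in $G\times^HW_q$, by Luna's isomorphism. Lift it along the smooth map $G\times W_q\to G\times^HW_q$. We obtain $w'\in W(\C[[t]])$ with the same image as $w$ in $\quot WH$. The images of $w$ and $w'$ in $\quot W{H^0}$ then differ by an element of $H/H^0$, so $u(w)\in\C[[t]]$. It follows that $u(hw(s))=u(w(\zeta s))=u(w(s))$. Setting $s=1$ in this polynomial identity gives a contradiction. Thus (2) implies (3).

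Finally, assume (3) and suppose that (4) fails. For each $m$ choose a nonliftable arc $\gamma_m$ whose $m$-jet lifts. Fix a nonprincipal ultrafilter on $\N$, and let $k$, $O$ and $E$ be the ultrapowers of $\C$, $\C[[t]]$ and $\C((t))$. The $\gamma_m$ define $\gamma\in Z(O)$. We will lift $\gamma$ to $V(O)$. This lifts almost all $\gamma_m$, which is a contradiction.

The field $E$ is $C_1$, and it has a henselian valuation $\ord$ with values in the ultrapower of $\mathbb Z$. Put $\gp=\bigcap_nt^nO$, so that $O/\gp=k[[t]]$. Then $\Lambda=O[1/t]$ is a henselian valuation ring with maximal ideal $\gp$ and residue field $K=k((t))$. By Hensel's lemma, a maximal subfield of $\Lambda$ containing $\C(t)$ maps isomorphically onto $K$. We identify it with $K$. Note that $K\cap O=k[[t]]$.

All finite jets of $\gamma\bmod\gp$ lift over $k$. By Lemmas \ref{lem:greenberg} and \ref{lem:closed}, this arc has a lift $x\in V(k[[t]])\subset V(O)$ with closed orbit. Let $(W,H)$ be the slice representation at $x$, defined over $K$. Since $\Lambda$ is henselian and $\quot WH\to Z$ is \'etale at the origin, $\gamma$ comes from a point $\delta\in(\quot WH)(\Lambda)$ reducing to the origin. It suffices to find $w\in W(E)$ over $\delta$ with coordinates in $\gp$, for then $x+w\in V(O)$ lifts $\gamma$. If $\delta$ is the origin we take $w=0$, so assume that it is not.

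By (3) we have $\quot WH=\quot W{H^0}$. The closed orbit over $\delta$ is thus a homogeneous space of a connected group, and it has an $E$-point. For $w\in W(E)$ over $\delta$, let $\ord w$ be the least valuation of a coordinate of $w$ in $V$. These values are bounded above, because some homogeneous invariant of positive degree is nonzero at $\delta$. They form a definable subset of the ultrapower of $\mathbb Z$, so we can choose $w$ with $\ord w$ maximal.

Let $c$ be a coordinate of $w$ of least valuation, and suppose that $c\notin\gp$. Put $y=w/c$, so that $\ord y=0$, and let $\bar y\in W(K)$ be its reduction. Since $c^{-1}\in\Lambda$ and $\delta$ reduces to the origin, $\bar y$ lies in the null cone of $W$. By Kempf's theorem there is a one-parameter subgroup $\mu$ of $H$ over $K$ with $\lim_{s\to0}\mu(s)\bar y=0$. For large $n\in\N$ we have $\ord\mu(t^n)\bar y>0$, while $\mu(t^n)(y-\bar y)$ has coordinates in $\gp$. Hence $\ord\mu(t^n)w>\ord w$, contrary to the choice of $w$. Thus $c\in\gp$, as required.
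\end{proof}

\begin{cor}\label{cor:connected}
Suppose that the principal isotropy group of $V$ is trivial. Then the conditions of Theorem \ref{thm:finite} hold if and only if every closed orbit has connected isotropy group. In particular, this is necessary for $D$-finiteness.
\end{cor}

\begin{proof}
Each slice representation $(W,H)$ contains a closed free orbit. Its components are closed $H^0$-orbits permuted freely by $H/H^0$. So $H/H^0$ acts faithfully on $\quot W{H^0}$.
\end{proof}

\section{Some classes of representations}

Let $G$ be connected, with maximal torus $T$ and cocharacter lattice $X_*$, and put $\ga=X_*\otimes\mathbb R$. To a faithful $G$-module $V$ we attach the open polytope
$$P_V=\{x\in\ga:|\chi(x)|<1\text{ for all weights $\chi$ of }V\}.$$

\begin{thm}\label{thm:cover}
The following are equivalent.
\begin{enumerate}
\item $P_V+X_*=\ga$.
\item For every $r$, the ring $R$ of the module $r(V\oplus V^*)$ is the seminormalization of $A$.
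\end{enumerate}
If (1) holds, then $R$ is the seminormalization of $A$ for every module whose nonzero weights are weights of $V\oplus V^*$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:fft} we must decide when all arcs lift. Put $K=\C((t))$.

Assume (1), let $V'$ be a module as in the last sentence, and let $\gamma$ be an arc in $\quot{V'}G$. Since $G$ is connected, $\gamma$ lifts to $V'(K)$. By \cite{BIS}, a $K$-point of the stack $[V'/G]$ whose image in $\quot{V'}G$ is integral extends over a root stack of $\Spec\C[[t]]$. Explicitly, there are $n\geq 1$, an element $g\in G$ with $g^n=1$, and $v\in V'(\C[[s]])$ such that
$$p(v(s))=\gamma(s^n),\qquad v(e^{2\pi i/n}s)=gv(s).$$
After conjugation $g=\exp(2\pi ix)\in T$, and by (1) we may take $x\in P_V$. Then $\lambda=nx$ lies in $X_*$. The point $\lambda(s)^{-1}v(s)$ is fixed by $s\mapsto e^{2\pi i/n}s$, so it is defined over $K$, where $t=s^n$. Its component of weight $\chi$ has order in $t$ at least $-\chi(x)>-1$. Hence it is an arc lifting $\gamma$.

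Assume (2) for $r=\dim V$, and let $x\in\ga$. Choose a basis $e_i$ of $V$ consisting of vectors of weights $\chi_i$. Let $v\in r(V\oplus V^*)(K)$ have the components
$$t^{-\lfloor\chi_i(x)\rfloor}e_i,\qquad t^{-\lfloor-\chi_i(x)\rfloor}e_i^*\qquad(1\le i\le r).$$
Every monomial of weight zero is integral at $v$, so $p(v)$ is an arc. The orbit of $v$ is closed and free, as this is already true for $\GL(V)$. It is therefore a whole fiber of $p$, and a lift of $p(v)$ has the form $gv$ with $g\in G(K)$.

The components of $v$ span lattices in $V(K)$ and $V^*(K)$, defined by the inequalities $\ord w_\chi+\chi(x)\ge0$ on weight components. These lattices are stable under the parahoric subgroup $G_x$ generated by $T(\C[[t]])$ and the root elements $u_\alpha(c)$ with $\ord c+\alpha(x)\geq0$. By the affine Bruhat decomposition, $g\in G(\C[[t]])\,y(t)\,G_x$ for some $y\in X_*$. Thus $y(t)$ maps both lattices into the standard ones. This means that $\chi(y)\ge\lfloor\chi(x)\rfloor$ for all $\chi=\pm\chi_i$, so $x-y\in P_V$.
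\end{proof}

\begin{cor}
Let $V$ be the space of representations of a finite quiver with dimension vector $(n_i)$, and let $G=\prod\GL_{n_i}$. Then $\cO(V_\infty)^{G_\infty}$ is the seminormalization of the algebra generated by the traces along oriented cycles and their derivatives. This includes tuples of $n\times n$ matrices under conjugation.
\end{cor}

\begin{proof}
The faithful module $V\oplus\bigoplus_i\C^{n_i}$ has weights of the form $\epsilon_a-\epsilon_b$ and $\epsilon_a$. Its polytope contains the cube $[0,1)^{\sum n_i}$, so Theorem \ref{thm:cover} applies. The traces generate $\cO(V)^G$ by \cite{LP}.
\end{proof}

\begin{example}\label{ex:torus}
Let $\C^*$ act on $\C^3$ with coordinates $x_1,x_2,y$ of weights $1,1,-2$. The invariants are generated by $a=x_1^2y$, $b=x_1x_2y$ and $c=x_2^2y$, with $b^2=ac$. A nonzero arc with $\ord a\le\ord c$ has the lift $(1,b/a,a)$, so by symmetry all arcs lift. The invariant $w=(x_1Dx_2-x_2Dx_1)y$ does not lie in $A$ \cite[\S5]{LSS}. However, $w^2=(Db)^2-(Da)(Dc)$, and $2w^3$ is the Wronskian of $a,b,c$. So seminormalization is needed in Corollary \ref{cor:fft}.

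More generally, let $\C^*$ act faithfully with positive weights $r_i$ and negative weights $-s_j$, both signs occurring. By Corollary \ref{cor:connected}, the conditions of Theorem \ref{thm:finite} hold exactly when $\gcd(r_i,s_j)=1$ for all $i$ and $j$.
\end{example}

For the following class of modules, we can determine goodness and $D$-finiteness exactly.

\begin{thm}
Let $V$ be an irreducible orthogonal module of a connected simple group $G$. Then $V$ is $D$-finite if and only if it is good, if and only if $\cO(V)^G$ is a polynomial ring.
\end{thm}

\begin{proof}
If $\cO(V)^G$ is a polynomial ring, then $V$ is good by \cite[Corollary 3.20]{LSS}, hence $D$-finite. Suppose that it is not a polynomial ring, and replace $G$ by its image in $\GL(V)$. By \cite{KPV} the generic isotropy group is trivial. Since $G$ is semisimple, generic orbits are then closed \cite{PV}. By Corollary \ref{cor:connected}, it suffices to find a closed orbit with disconnected isotropy group. Note that $\dim V>\dim G$, because there is a nonconstant invariant.

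Let $\lambda$ be the highest weight. We claim that $2\lambda$ is neither a root nor a sum of two roots. If $\lambda$ is a root, then $\dim V\le\dim G$. Otherwise, suppose that $2\lambda$ is a root or a sum of two distinct roots, and normalize the highest root by $(\theta,\theta)=2$. Then $(\lambda,\theta)=1$ and $(\lambda,\lambda)\le3/2$. The self-dual modules with these properties whose highest weight is not a root are the following:
\begin{itemize}
\item the standard modules in types $C$ and $D$;
\item the middle exterior powers for $\SL_2$, $\SL_4$ and $\SL_6$;
\item the spin modules in types $B_n$ ($n\le6$), and the half-spin modules in types $D_4$ and $D_6$;
\item the $56$-dimensional module of $E_7$.
\end{itemize}
The orthogonal ones are the standard modules of the groups $\SO_{2n}$ and the spin modules of dimensions $8$ and $16$ in types $B_3$ and $B_4$. All of them have $\dim V\le\dim G$. This proves the claim.

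Let $v_+$ be a highest weight vector, let $n\in U$ represent the longest element of the Weyl group, and put $v_-=nv_+$. Then $nv_-=cv_+$ for some scalar $c$. The invariant symmetric form gives $0\ne(v_+,v_-)=c(v_-,v_+)$, so $c=1$ and $n$ fixes $v=v_++v_-$. The vectors $v_\pm$ have equal length and $2\lambda$ is not a root, so $\lieg v$ is Hermitian orthogonal to $v$. By \cite{KN} the orbit of $v$ is closed. By the claim, $\lieg v_+$ and $\lieg v_-$ have no weight in common. Hence the identity component of $G_v$ fixes $v_+$, and it does not contain $n$.
\end{proof}

\end{document}
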